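\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Zbar}{\overline{\ZZ}}
\newcommand{\QQab}{\QQ^{\mathrm{ab}}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\title[The relative Schinzel--Zassenhaus bound in prime power degree]
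{The relative Schinzel--Zassenhaus bound for postcritically finite polynomials of prime power degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Relative Dynamical Schinzel--Zassenhaus Conjecture for every postcritically finite polynomial of prime power degree with algebraic integer coefficients. Cangini had treated $T^2-1$. Except for power maps and Chebyshev polynomials, our bound holds over the maximal abelian extension of any number field. For $T^d+c$, with $d$ a prime power and $c$ any algebraic integer, we obtain the conjecture up to an $\epsilon$ in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\CC[T]$ have degree $d\ge2$, and write $f^n$ for its iterates. Points with infinite forward orbit are called \textit{wandering}, and the others \textit{preperiodic}. The polynomial $f$ is \textit{postcritically finite} (PCF) if all zeros of $f'$ are preperiodic. It is \textit{exceptional} if an affine map conjugates it to $T^d$ or to $\pm C_d$, where $C_d(z+z^{-1})=z^d+z^{-d}$. Its canonical local height is
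\[
\hat\lambda_f(z)=\lim_{n\to\infty}d^{-n}\log^+|f^n(z)|.
\]
For $f\in\Qbar[T]$ and nonconstant $A\in\Qbar[T]$, we define the \textit{logarithmic relative dynamical house} as in \cite{Can}:
\[
\Lambda_f(A)=\frac1{[L:\QQ]}\sum_{\tau\colon L\to\CC}\ \max_{\beta\colon\tau A(\beta)=0}\hat\lambda_{\tau f}(\beta).
\]
Here $L$ is any number field containing the coefficients of $f$ and $A$; the value does not depend on $L$. We write $O_K$ for the ring of integers of a number field $K$, and $\Kab$ for its maximal abelian extension.

\begin{thm}\label{thm:main}
Let $K$ be a number field. Let $f\in O_K[T]$ be PCF, nonexceptional, and of prime power degree. There exists $C=C(K,f)>0$ such that
\[
\Lambda_f(A)\ge\frac{C}{\deg A}
\]
for every monic irreducible $A\in\Kab[T]$ whose roots are wandering algebraic integers.
\end{thm}

The iterated preimages of a fixed wandering integer show that the dependence on $\deg A$ is optimal.

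\subsection{Context}

Dimitrov \cite{Dim} proved the Schinzel--Zassenhaus Conjecture, together with a version relative to $\QQab$. Habegger and Schmidt adapted his method to certain unicritical polynomials \cite{HS24}. They later treated hyperbolic PCF polynomials of degree a power of $p$, over fields unramified above $p$ \cite{HS26}. Hao \cite{Hao} treated some Lubin--Tate polynomials that are not PCF. These dynamical results involve the full degree of the point.

For the degree over $\QQab$, Cangini \cite[Theorem 1.1]{Can} proved the case $K=\QQ$, $f=T^2-1$ of Theorem~\ref{thm:main}. He then made the following conjecture.

\begin{conj}[{\cite[Conjecture 6.1]{Can}}]\label{conj}
Let $f\in\QQab[T]$ have degree at least $2$ and algebraic integer coefficients. There is $C=C(f)>0$ such that $\Lambda_f(A)\ge C/\deg A$ whenever $A$ is the minimal polynomial over $\QQab$ of a wandering algebraic integer.
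\end{conj}

Exceptional polynomials reduce to Dimitrov's theorem, so we obtain the following.

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for every PCF polynomial of prime power degree.
\end{corollary}

\subsection{Motivation}

Theorem~\ref{thm:main} gives $\hat h_f(\alpha)\ge C/[\Kab(\alpha):\Kab]^2$ for the Call--Silverman height of a wandering algebraic integer. The congruences behind the theorem give a better exponent, and for this they do not need $f$ to be PCF.

Let $p$ be a prime. We say that $f$ is of \textit{Kummer type} over $K$ if
\begin{equation}\label{eq:kummer}
f=g_{\ell-1}\circ\dots\circ g_0,\qquad g_i(T)=T^p+c_i,\quad c_i\in O_K.
\end{equation}
Every polynomial $T^{p^\ell}+c$ with $c\in O_K$ is an example.

\begin{thm}\label{thm:height}
Let $f$ be nonexceptional and of Kummer type over $K$. There exists $C=C(K,f)>0$ with the following property. If $\alpha$ is a wandering algebraic integer, and its minimal polynomial $A$ over $\Kab$ has degree $D$, then
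\[
\Lambda_f(A)\ge\hat h_f(\alpha)\ge\frac1D\exp\left(-C\sqrt{\log 16D}\,\log\log16D\right).
\]
\end{thm}

The case $D=1$ is contained in work of Ferraguti and Pagano \cite{FP}; see also \cite{Can0}. Mello \cite{Mel} proved a bound of this kind in terms of $[K(\alpha):K]$. For the Weil height, the exponent $1+\epsilon$ over $\Kab$ is due to Amoroso and Zannier \cite{AZ}.

\subsection{Method}

We follow Dimitrov in extracting a $p$th root of a quotient of congruent polynomials. We work modulo $p^3$ instead of $p^2$. The extra power of $p$ gives a gain in $p$-adic capacity, so that we need neither Dubinin's theorem nor the capacity estimates of \cite{HS26}.

As in \cite{AD,AZ,Dim,Can}, the congruences come from a Frobenius element when the coefficient field has little ramification, and from inertia otherwise. The difficulty, already visible in \cite{Can}, is that the coefficient field may shrink under iteration. An inertia element can then become trivial before its congruence is strong enough.

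We overcome this by following the divisibility of the K\"ahler differential of each point of the orbit, in the modules studied by Fontaine \cite{Fon}. Once this divisibility is positive, it grows at every step, whether or not the fields shrink. We then show that it does become positive, at every $p$-adic place. For this we need the following classification.

\begin{thm}\label{thm:structure}
Let $f$ be a monic PCF polynomial of degree $d=p^\ell$ with algebraic integer coefficients, not conjugate to $\pm C_d$. Then there is an algebraic integer $b$ such that $f(T+b)-b$ is of Kummer type over some number field.
\end{thm}

In particular, no monic hyperbolic PCF cubic with two critical points has algebraic integer coefficients. Compare the question in the introduction of \cite{HS26}.

\subsection*{Outline}

Section~\ref{sec:aux} introduces the auxiliary polynomials, and Section~\ref{sec:cong} proves congruences between them. Section~\ref{sec:polya} turns congruences into bounds for the house and proves Theorem~\ref{thm:structure}. Sections~\ref{sec:main} and~\ref{sec:height} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:height}.

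\section{The relative dynamical house and the auxiliary polynomials}\label{sec:aux}

\subsection{The relative dynamical house}

For a polynomial $h$ and a monic polynomial $P=\prod_i(T-z_i)$, put
\[
h_*P=\prod_i(T-h(z_i)).
\]
Its coefficients are integer polynomials in those of $h$ and $P$.

Let $f\in K[T]$, let $P,Q\in\Qbar[T]$ be monic and nonconstant, and let $\sigma\in\Gal(\Qbar/K)$. The definition and the identity $\hat\lambda_f\circ f=d\hat\lambda_f$ give
\begin{equation}\label{eq:house}
\begin{gathered}
\Lambda_f(P)\le\Lambda_f(PQ)\le\Lambda_f(P)+\Lambda_f(Q),\\
\Lambda_f(\sigma P)=\Lambda_f(P),\qquad\Lambda_f(f_*P)=d\,\Lambda_f(P).
\end{gathered}
\end{equation}
If $f\in O_K[T]$ and $\alpha$ is an algebraic integer, then $\hat h_f(\alpha)$ is the average of $\hat\lambda_{\tau f}(\tau\alpha)$ over all $\tau\colon K(\alpha)\to\CC$. So the minimal polynomial $A$ of $\alpha$ over $\Kab$ satisfies
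\begin{equation}\label{eq:height}
\hat h_f(\alpha)\le\Lambda_f(A)\le\deg A\cdot\hat h_f(\alpha).
\end{equation}

Enlarging $K$ replaces $A$ by one of its factors. Hence, in Theorems~\ref{thm:main} and~\ref{thm:height}, we may replace $K$ by any finite extension that depends only on $K$ and $f$.

\subsection{The auxiliary polynomials}\label{sub:aux}

Let $f$ be as in \eqref{eq:kummer}, and assume that $K$ contains the $p$th roots of unity. Extend the indices by $c_{n+\ell}=c_n$. Given a wandering algebraic integer $\alpha$, set
\[
\alpha_0=\alpha,\quad\alpha_{n+1}=g_n(\alpha_n),\quad K_n=K(\alpha_n),\quad L_n=K_n\cap\Kab.
\]
The fields $K_n$ and $L_n$ decrease with $n$. Let $B_n$ be the minimal polynomial of $\alpha_n$ over $\Kab$, and let $D_n=\deg B_n$. We call $n$ \textit{regular} if $D_{n+1}=D_n$, that is, if $\alpha_n\in\Kab(\alpha_{n+1})$. All but finitely many indices are regular. Let $n_0$ be the first regular index, and let $w(n)$ be the number of regular indices less than $n$.

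\begin{lemma}\label{lem:aux}
The following statements hold.
\begin{itemize}
\item[(i.)] The coefficients of $B_n$ generate $L_n$ over $K$.
\item[(ii.)] We have $D_n/D_{n+1}\in\{1,p\}$ and $(g_n)_*B_n=B_{n+1}^{D_n/D_{n+1}}$.
\item[(iii.)] If $\ell\mid n$, then
\[
D_n\Lambda_f(B_n)=p^{w(n)}D_0\Lambda_f(B_0),\qquad D_n\hat h_f(\alpha_n)=p^{w(n)}D_0\hat h_f(\alpha).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The fields $K_n$ and $\Kab$ are linearly disjoint over $L_n$, so $B_n\in L_n[T]$ and $[K_n:L_n]=D_n$. The degree of $K_n$ over the field generated by $K$ and the coefficients is at most $D_n$. This gives (i.).

Part (ii.) follows from Kummer theory and the transitivity of the Galois action on the roots. It implies $p^nD_n=p^{w(n)}D_0$. Since $\alpha_n=f^{n/\ell}(\alpha)$ when $\ell\mid n$, part (iii.) follows.
\end{proof}

\section{Congruence conditions}\label{sec:cong}

We keep the notation of Section~\ref{sub:aux}. Let $v$ be the valuation of $\Qbar_p$ with $v(p)=1$, and let $\Zbar_p$ be its valuation ring. The valuation of a polynomial is the least valuation of its coefficients. Each embedding $\iota\colon\Qbar\to\Qbar_p$ lies above a prime $\p\mid p$ of $K$. For $P\in\Qbar[T]$, let $v_\p(P)$ be the minimum of $v(\iota P)$ over all $\iota$ above $\p$. Let $e_\p(n)$ be the ramification index over $p$ of the primes of $L_n$ above $\p$.

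Put $\psi(t)=\min\{pt,t+1\}$. Its iterates satisfy $\psi^N(t)\ge\min\{p^Nt,1\}$, and $\psi(t)=t+1$ for $t\ge1$. For $x,y\in\Zbar_p$, the factorization $x^p-y^p=\prod_{\zeta^p=1}(x-\zeta y)$ gives
\begin{equation}\label{eq:psi}
\begin{gathered}
v(x^p-y^p)\ge\psi(v(x-y)),\\
v(x-y)\ge\min\left\{\frac{v(x^p-y^p)}p,\frac1{p-1}\right\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:contract}
Let $N\ge0$ be an integer, and let $h\in\Zbar_p[T]$ satisfy $v(h')\ge N$. If $P,Q\in\Zbar_p[T]$ are monic of the same degree, then
\[
v(h_*P-h_*Q)\ge\psi^N(v(P-Q)).
\]
\end{lemma}

\begin{proof}
Let $m=\deg P$, and let $e_1,\dots,e_m$ be the elementary symmetric polynomials in $Z_1,\dots,Z_m$. Fix $j$ and write
\[
e_j(h(Z_1),\dots,h(Z_m))=S(e_1,\dots,e_m),
\]
where $S$ has coefficients in $\Zbar_p$. The partial derivatives of the left-hand side are divisible by $p^N$. The Jacobian determinant of $(e_1,\dots,e_m)$ is $\pm\prod_{i<k}(Z_i-Z_k)$, which has valuation $0$. By the chain rule and Gauss's lemma, the partial derivatives of $S$ are divisible by $p^N$.

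So each nonconstant term of $S$ has the form $bY^{p^i}$, with $Y$ a monomial, $0\le i\le N$ and $v(b)\ge N-i$. If the arguments change by elements of valuation at least $t$, then by \eqref{eq:psi} this term changes by an element of valuation at least $N-i+\psi^i(t)\ge\psi^N(t)$.
\end{proof}

\subsection{Frobenius elements}

Fix a positive multiple $r$ of $\ell$ such that, for every $\p\mid p$, the residue degree of $\p$ divides $r$ and
\[
G_n:=g_{n+r-1}\circ\dots\circ g_n\equiv T^{p^r}\mod\p\qquad\text{for all }n.
\]
Such an $r$ exists because $G_n\equiv T^{p^r}+G_n(0)$ and each $g_i$ permutes $O_K/\p$. Choose $\varphi_\p\in\Gal(\Kab/K)$ in the decomposition group at $\p$ that induces $x\mapsto x^{p^r}$ on the residue fields.

Congruences that grow along the orbit also appear in \cite{Mel,Hao}. We need to know in addition that nothing is lost when the degree drops.

\begin{prop}\label{prop:frob}
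For $m\le n$ we have
\[
v_\p\big((G_n)_*B_n-\varphi_\p B_n\big)\ge\psi^{w(n)-w(m)}\big(1/e_\p(m)\big).
\]
\end{prop}

\begin{proof}
Fix $\iota$ above $\p$, and let $P_n$ and $Q_n$ be the images of the two polynomials. Modulo the maximal ideal, both $P_m$ and $Q_m$ arise from $\iota B_m$ by raising the coefficients to the power $p^r$. Both are defined over $\iota L_m$. This settles the case $n=m$.

Let $k=D_n/D_{n+1}$. Since $g_n\circ G_n=G_{n+1}\circ g_n$, we have $(g_n)_*P_n=P_{n+1}^k$ and $(g_n)_*Q_n=Q_{n+1}^k$. Lemma~\ref{lem:contract} gives
\[
v(P_{n+1}^k-Q_{n+1}^k)\ge\psi(v(P_n-Q_n)).
\]
If $k=1$, this is the induction step.

Suppose that $k=p$. Let $P,Q\in\Zbar_p[T]$ be monic of equal degree, and let $\zeta$ be a primitive $p$th root of unity. Then $P-\zeta Q=(P-Q)+(1-\zeta)Q$ has leading coefficient $1-\zeta$, so its valuation is exactly $\min\{v(P-Q),1/(p-1)\}$. Hence $v(P^p-Q^p)=\psi(v(P-Q))$. As $\psi$ is strictly increasing, we get $v(P_{n+1}-Q_{n+1})\ge v(P_n-Q_n)$.
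\end{proof}

\subsection{Inertia elements}

Fix $\iota$, and let $F$ be the closure of $\iota K$. Let $E/F$ be a finite extension with uniformizer $\varpi$. The module $\Omega_E=\Omega_{O_E/O_F}$ is generated by $\dd\varpi$, and its annihilator is the different $\df_{E/F}$ \cite[III, \S7]{Ser}. We put $v(x\,\dd\varpi)=v(x)$ if $x\,\dd\varpi\ne0$, and $v(0)=\infty$. For $a\in\Zbar_p$ we define
\[
\nu(a)=v(\dd a)\in[0,\infty],\qquad\text{computed in }\Omega_{F(a)}.
\]
This quantity is invariant under conjugation over $F$. Put $C_0=p^{3[K:\QQ]}$.

\begin{prop}\label{prop:inertia}
Let $M,N\ge1$ be integers, and suppose that $e_\p(n)\ge C_0^NM$. The inertia group of $L_n/K$ at $\p$ contains a set $\Sigma$ of $M$ elements with the following property. For $\iota$ above $\p$, let $P_\iota=\prod(T-a)$, where $a$ runs over the roots of $\iota B_n$ with $\nu(a)\ge N$. Then
\[
v(\sigma P_\iota-P_\iota)\ge\psi^N\big(1/(C_0M)\big)\qquad\text{for all }\sigma\in\Sigma.
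\]
\end{prop}

Here $\sigma$ acts on the closure $\LL$ of $\iota L_n$, which contains the coefficients of $P_\iota$.

\begin{proof}
Let $q$ be the size of the residue field of $F$, and let $e_F$ be its ramification index over $\QQ_p$. Let $I^u$ be the ramification groups of $\LL/F$ in the upper numbering. As subgroups of the abelian group $\Gal(L_n/K)$, they depend only on $\p$. By local class field theory their jumps are integers, and $[I^u:I^{u+1}]\le q$ for integers $u\ge0$ \cite[XV, \S2]{Ser}.

The hypothesis gives $|I^0|\ge q^{2Ne_F}M$. So at least $2Ne_F$ of the groups $I^0,I^1,\dots$ are nontrivial, and
\begin{equation}\label{eq:diff}
v(\df_{\LL/F})=\frac1{e_F}\sum_{u\ge0}\left(1-\frac1{|I^u|}\right)\ge N.
\end{equation}

Let $u$ be the largest integer with $|I^u|\ge M$, and choose $\Sigma\subseteq I^u$. Then $|I^u|\le qM$. The lower index $j=\int_0^u[I^0:I^x]\,dx$ of $I^u$ satisfies $j+1\ge[I^0:I^u]$. Therefore
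\begin{equation}\label{eq:move}
v(\sigma x-x)\ge\frac1{e_F|I^u|}\ge\frac1{C_0M}\qquad(\sigma\in\Sigma,\ x\in O_\LL).
\end{equation}
Let $F^{\mathrm{nr}}$ be the maximal unramified extension of $F$. Extend $\sigma$ to $\LL'=\LL F^{\mathrm{nr}}$ by letting it fix $F^{\mathrm{nr}}$. Then \eqref{eq:move} holds for all $x\in O_{\LL'}$.

It suffices to treat one monic irreducible factor $P$ of $P_\iota$ over $\LL'$. Let $a$ be a root of $P$. The field $E=F(a)$ contains $\LL$, because $L_n\subseteq K_n$. Let $\varpi$ be a uniformizer of $E$, and write
\[
a=h(\varpi),\qquad h=\sum_{0\le k<e(E/F)}h_kT^k,
\]
with $h_k$ integral in $E\cap F^{\mathrm{nr}}$. Then $\dd a=h'(\varpi)\dd\varpi$. So $v(h'(\varpi))\ge N$: if $\dd a\ne0$ this is the hypothesis on $\nu(a)$, and otherwise it follows from \eqref{eq:diff}.

The nonzero terms $kh_k\varpi^{k-1}$ have distinct valuations, so each has valuation at least $N$. Since $v(kh_k)\in e_F^{-1}\ZZ$ and $v(\varpi^{k-1})<e_F^{-1}$, we obtain $v(h')\ge N$.

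Let $Q$ be the minimal polynomial of $\varpi$ over $\LL'$. As $\LL'(\varpi)=EF^{\mathrm{nr}}=\LL'(a)$, we have $P=h_*Q$ and $\sigma P=h_*(\sigma Q)$. Lemma~\ref{lem:contract} and \eqref{eq:move} finish the proof.
\end{proof}

\section{The P\'olya--Bertrandias Theorem and two applications}\label{sec:polya}

We write $\capa(X)$ for the transfinite diameter of a compact set $X\subset\CC$. For a Laurent series $\Phi$ in $1/T$, let $\res\Phi$ be the coefficient of $1/T$, and put
\[
H_n(\Phi)=\det\big(\res(T^{i+j}\Phi)\big)_{0\le i,j<n}.
\]
We use the two classical facts behind the P\'olya--Bertrandias Theorem; see \cite[Chapter 5]{Ami}.

\begin{thm}[Kronecker, P\'olya]\label{thm:polya}
Let $\Phi\in\CC(\!(1/T)\!)$.
\begin{itemize}
\item[(i.)] If $H_n(\Phi)=0$ for all large $n$, then $\Phi$ is rational.
\item[(ii.)] Let $X$ be compact with $\CC\setminus X$ connected. If $\Phi$ is the expansion at infinity of a holomorphic function on $\CC\setminus X$, then $\limsup_n|H_n(\Phi)|^{1/n^2}\le\capa(X)$.
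\end{itemize}
\end{thm}

\subsection{A lower bound for the house}

\begin{prop}\label{prop:criterion}
Let $L$ be a number field, and let $f\in L[T]$ be monic and PCF. Let $P,Q\in O_L[T]$ be monic of degree $m$ with $P\equiv Q\bmod p^3O_L[T]$. If $P/Q$ is not a $p$th power in $\Qbar(T)$, then
\[
\Lambda_f(PQ)\ge\frac{\log p}m.
\]
\end{prop}

\begin{proof}
Write $P=Q+p^3U$ with $\deg U<m$. The numbers $b_k=p^{2k}\binom{1/p}k$ are integers. Hence
\[
\Phi=(P/Q)^{1/p}=\sum_{k\ge0}b_kp^k(U/Q)^k
\]
lies in $O_L[\![1/T]\!]$. It is not rational, so $H_n(\Phi)\ne0$ for infinitely many $n$.

The determinant $H_n(\Phi)$ is unchanged if each $T^i$ is replaced by a monic polynomial of degree $i$. We use $T^{i-m\lfloor i/m\rfloor}Q^{\lfloor i/m\rfloor}$. In the entry $(i,j)$, the terms of $\Phi$ with $k\le\lfloor i/m\rfloor+\lfloor j/m\rfloor$ then contribute polynomials, which have no residue. So this entry is divisible by $p^{\lfloor i/m\rfloor+\lfloor j/m\rfloor}$. It follows that $H_n(\Phi)$ is divisible in $O_L$ by a power of $p$ with exponent $n^2/m+O(n)$.

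Fix $\tau\colon L\to\CC$. Let $t_\tau$ be the maximum of $\hat\lambda_{\tau f}$ on the roots of $\tau(PQ)$, and put $X_\tau=\{\hat\lambda_{\tau f}\le t_\tau\}$. The polynomial $\tau f$ is monic and PCF. So its B\"ottcher coordinate is tangent to the identity at infinity and maps $\CC\setminus X_\tau$ conformally onto $\{|z|>\exp t_\tau\}$ \cite[\S9]{Mil}. Thus $\capa(X_\tau)=\exp t_\tau$, and the complement of $X_\tau$ in the sphere is simply connected. On this complement $\tau(P/Q)$ has no zeros or poles, so $\tau\Phi$ extends to it.

Taking the norm of the nonzero $H_n(\Phi)$ and applying Theorem~\ref{thm:polya}.(ii.), we get $[L:\QQ](\log p)/m\le\sum_\tau t_\tau$.
\end{proof}

\subsection{PCF polynomials of prime power degree}

\begin{lemma}\label{lem:tree}
Let $f\in\CC[T]$ be monic, PCF, and not conjugate to $\pm C_d$. Then its critical values lie in a finite topological tree $X$ with $0<\capa(X)<1$.
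\end{lemma}

\begin{proof}
If there is only one critical value, take a short segment. Otherwise let $X$ be the Hubbard tree \cite{DH}. It contains the critical values and lies in the filled Julia set $\mathrm K_f$. Both sets have simply connected complement in the sphere. If $X\ne\mathrm K_f$, the Schwarz lemma gives $\capa(X)<\capa(\mathrm K_f)=1$.

Suppose that $X=\mathrm K_f$, so that $f^{-1}(X)=X$. The valency of $x\in X$ is then the valency of $f(x)$ times the local degree of $f$ at $x$. So the finite set $V$ of points of valency at least $3$ satisfies $f^{-1}(V)\subseteq V$. Any point of $V$ would therefore have a single preimage and be the only critical value. Hence $V$ is empty, and $X$ is an arc.

Conjugate $f$ so that the ends of this arc are $\pm2$. By the rule for valencies, $f(T)^2-4$ has simple zeros at $\pm2$, and its other zeros are double. Thus
\[
d^2(f(T)^2-4)=(T^2-4)f'(T)^2.
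\]
Differentiating gives $(T^2-4)f''+Tf'=d^2f$. The polynomial solutions of this equation are the multiples of $C_d$. As $f(2)=\pm2$, we find $f=\pm C_d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Call a monic $h\in\Zbar[T]$ \textit{admissible} if its degree $m$ is a power of $p$, its critical points are algebraic integers, and its critical values are critical values of $f$. Preperiodic points of $f$ are algebraic integers, so $f$ is admissible.

We show that an admissible $h$ with $m>1$ has the form $h_1((T-b)^p)$ with $b\in\Zbar$. Then $h_1$ is again admissible. By induction, $f$ is a composition of polynomials $(T-b_i)^p$ followed by a translation, all with coefficients in $\Zbar$. Conjugating by the translation by the innermost $b_i$ gives \eqref{eq:kummer}.

Write $h=\sum_jh_jT^j$. As $h'/m$ is monic with integral roots, we have $jh_j/m\in\Zbar$. Let $\zeta$ be a primitive $p$th root of unity and $\pi=\zeta-1$. Let $L$ be a number field containing $\zeta$ and the coefficients of $f$ and $h$. Consider
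\begin{align*}
S(t,y)&=\frac{t^m}{m\pi}\left(h\Big(\frac{1+\pi y}t\Big)-h\Big(\frac1t\Big)\right)\\
&=\sum_{j=1}^m\frac{jh_j}m\,t^{m-j}\sum_{k=1}^j\binom{j-1}{k-1}\frac{\pi^{k-1}}k\,y^k.
\end{align*}
The first expression is integral away from $p$. The second is integral above $p$, because $v(k)\le(k-1)/(p-1)$. Hence $S\in O_L[t,y]$.

Moreover $S(0,1)=0$, and $\partial_yS(0,1)=\zeta^{m-1}$ is a unit. By Hensel's lemma, $S$ has a root $y(t)=1+y_1t+\cdots$ in $O_L[\![t]\!]$. The series
\[
\rho=T\big(1+\pi y(1/T)\big)=\zeta T+\pi y_1+\cdots\in O_L(\!(1/T)\!)
\]
satisfies $h(\rho)=h(T)$.

Fix $\tau\colon L\to\CC$. Let $X$ be the tree given by Lemma~\ref{lem:tree} for $\tau f$, and put $Y=(\tau h)^{-1}(X)$. Then $\tau h\colon\CC\setminus Y\to\CC\setminus X$ is an unramified covering of a punctured disk. It is connected, since each component is unbounded. So it is cyclic, and its deck transformations give all $m$ solutions of $\tau h(\rho)=\tau h(T)$ in $\CC(\!(1/T)\!)$. In particular, $\tau\rho$ extends to $\CC\setminus Y$. By \cite[Theorem 5.2.5]{Ran}, we have $\capa(Y)=\capa(X)^{1/m}<1$.

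By Theorem~\ref{thm:polya}, the algebraic integers $H_n(\rho)$ vanish for large $n$, and $\rho$ is rational. Comparing degrees in $h\circ\rho=h$ shows that $\rho=\zeta T+\pi y_1$. So $h$ is invariant under a rotation of order $p$ about $b=-y_1\in O_L$, as required.
\end{proof}

\begin{lemma}\label{lem:small}
Let $f$ as in \eqref{eq:kummer} be PCF and nonexceptional. For every $\iota\colon\Qbar\to\Qbar_p$, there is an index $i$ with $v(\iota c_i)<1$.
\end{lemma}

\begin{proof}
We omit $\iota$, and suppose that $v(c_i)\ge1$ for all $i$. Each $g_i$ maps the disk $\{v\ge1\}$ into itself and satisfies $v(g_i(x)-g_i(y))\ge v(x-y)+1$ there. So the disk contains an $\ell$-periodic sequence with $x_{j+1}=g_j(x_j)$.

If all $x_j$ vanish, then $f=T^d$. Otherwise choose $i$ such that $x_i\ne0$ and $t=v(x_i)$ is maximal among the nonzero terms. Put $y_i=0$ and $y_{j+1}=g_j(y_j)$. For $j>i$ divisible by $\ell$, the $y_j$ lie in a critical orbit of $f$. So $y_j-x_j$ takes finitely many values and tends to $0$. It therefore vanishes for large $j$.

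Let $j$ be the last index with $y_j\ne x_j$. Since $y_{i+1}-x_{i+1}=-x_i^p$, we have $j\ge i+1$. As $y_j^p=x_j^p$, we have $x_j\ne0$ and
\[
t+\frac1{p-1}\ge v(x_j)+\frac1{p-1}=v(y_j-x_j)\ge pt+(j-i-1).
\]
Since $t\ge1$, this forces $p=2$, $j=i+1$ and $t=v(x_{i+1})=1$. Moreover $2x_{i+1}=x_i^2$.

The argument now applies to $i+1$, and so on. Thus $u_j=x_j/2$ satisfies $u_{j+1}=u_j^2$ for all $j$, and $g_j(u_jT)=u_{j+1}(T^2-2)$. So $f$ is conjugate to $C_d$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Reduction}

\begin{lemma}\label{lem:baker}
Let $f\in O_K[T]$ have degree $d\ge2$ and leading coefficient $u$. There is $C_1=C_1(f)>0$ with the following property. Let $L\supseteq K$ be a number field. Let $P\in O_L[T]$ be monic and separable of degree $m\ge2$, and suppose that $\hat h_f\le h$ on its roots. Then
\[
\frac{\log|N_{L/\QQ}\disc P|}{[L:\QQ]}+\frac{m(m-1)}{d-1}\cdot\frac{\log|N_{K/\QQ}u|}{[K:\QQ]}\le2m^2h+C_1m\log m.
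\]
\end{lemma}

\begin{proof}
Baker \cite[Theorem 1.1]{Bak} proved that distinct $z_1,\dots,z_m\in\CC$ satisfy
\[
\sum_{i\ne j}\left(\hat\lambda_{\tau f}(z_i)+\hat\lambda_{\tau f}(z_j)-\log|z_i-z_j|-\frac{\log|\tau u|}{d-1}\right)\ge-C_1m\log m.
\]
Apply this to the roots of $\tau P$, and average over $\tau\colon L\to\CC$.
\end{proof}

Suppose that $u$ is not a unit. Apply the lemma to the minimal polynomial over $K$ of a wandering algebraic integer $\alpha$. It bounds $\hat h_f(\alpha)$ below by a positive constant when $[K(\alpha):K]$ is large. Northcott's theorem does the same in bounded degree. So Theorem~\ref{thm:main} follows from \eqref{eq:height}.

If $u$ is a unit, conjugation by $T\mapsto u^{1/(d-1)}T$ makes $f$ monic. By Theorem~\ref{thm:structure}, a further conjugation by an integral translation makes it of Kummer type. These conjugations preserve algebraic integers and the house. After enlarging $K$, we may therefore assume that $f$ is of Kummer type over $K$.

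\subsection{Growth of the differentials}\label{sub:growth}

In this subsection $f$ is any polynomial of Kummer type. We enlarge $K$ so that it contains a primitive $p^2$th root of unity $\xi$, and numbers $\gamma_i$ with
\[
\gamma_i^p=(1-\zeta^{-1})c_i,\qquad\text{where }\zeta=\xi^p.
\]
We then put $s=1/(10p^2[K:\QQ])$.

Fix $\iota\colon\Qbar\to\Qbar_p$; we omit it on elements of $K$. Set
\[
a_n=\iota\alpha_n,\quad E_n=F(a_n),\quad\nu_n=\nu(a_n),\quad\Delta_n=v(\df_{E_n/E_{n+1}}).
\]
Let $\varpi_n$ be a uniformizer of $E_n$, and let $\varepsilon_n=v(\varpi_n)$. The sequence $\varepsilon_n$ is nondecreasing, and $\varepsilon_n\le1/e_\p(n)$ if $\iota$ lies above $\p$.

\begin{lemma}\label{lem:growth}
If $\nu_{n+1}$ is finite, then so is $\nu_n$, and
\[
\nu_{n+1}-\nu_n=1+(p-1)v(a_n)-\Delta_n\ge\min\{\nu_n,1/2\}.
\]
In particular $\nu_n$ is nondecreasing, and $\nu_m>s$ implies $\nu_n\ge(n-m)s$ for all $n\ge m$.
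\end{lemma}

\begin{proof}
The image of $\Omega_{E_{n+1}}$ in $\Omega_{E_n}$ generates $\df_{E_n/E_{n+1}}\Omega_{E_n}$, because the quotient by the submodule it generates is $\Omega_{O_{E_n}/O_{E_{n+1}}}$. By transitivity of the different, the map $\Omega_{E_{n+1}}\to\Omega_{E_n}$ is injective and raises $v$ by exactly $\Delta_n$. Since $\dd a_{n+1}=pa_n^{p-1}\dd a_n$, the finiteness and the equality follow. Write $\kappa=\nu_{n+1}-\nu_n$, so that $\kappa+\Delta_n\ge1$.

If $E_n=E_{n+1}$, then $\kappa\ge1$. Otherwise $T^p-a_n^p$ is the minimal polynomial of $a_n$ over $E_{n+1}$. So $\kappa$ is the valuation of a generator $y$ of the conductor of $O_{E_{n+1}}[a_n]$ in $O_{E_n}$ \cite[III, \S6]{Ser}. Both $y$ and $y\varpi_n$ lie in this order. Hence
\[
y\,\dd\varpi_n=\dd(y\varpi_n)-\varpi_n\,\dd y
\]
lies in the submodule generated by $\dd a_n$ and $\Omega_{E_{n+1}}$. If this element is nonzero, then $\kappa\ge\min\{\nu_n,\Delta_n\}$. If it is zero, then $\kappa\ge v(\df_{E_n/F})\ge\Delta_n$. In both cases $\kappa+\Delta_n\ge1$ gives the inequality.
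\end{proof}

The next lemma plays the role of the analysis of the ramified case in \cite[Section 5]{Can}.

\begin{lemma}\label{lem:seed}
Suppose that $n$ is regular, $\nu_{n+3}\le s$ and $\varepsilon_{n+3}\le s$. Then $[E_n:E_{n+1}]=p$, $v(c_n)\ge1$, and $n+1$ is regular.
\end{lemma}

\begin{proof}
Write $a=a_n$, $c=c_n$ and $\gamma=\gamma_n$. By Lemma~\ref{lem:growth}, both $\Delta_n$ and $\Delta_{n+1}$ are positive, and
\begin{equation}\label{eq:two}
\Delta_n+\Delta_{n+1}\ge2-s.
\end{equation}
So $E_n/E_{n+1}$ and $E_{n+1}/E_{n+2}$ have degree $p$. By the standard bound for the different \cite[III, \S6]{Ser}, every extension of degree $p$ between $E_{n+2}$ and $E_n$ has different of valuation at most $1+s$. Lemma~\ref{lem:growth} then gives
\begin{equation}\label{eq:unit}
(p-1)v(a)\le2s.
\end{equation}
Also $p^3\dd a\ne0$, since its multiple $\dd a_{n+3}$ is nonzero.

As $n$ is regular, $K_n$ lies in $K_{n+1}\Kab$, which is abelian over $K_{n+2}$. So $K_n/K_{n+2}$ is abelian of degree $p^2$, with the same Galois group as $E_n/E_{n+2}$. Choose $\sigma$ in this group with $\sigma\alpha_{n+1}=\zeta\alpha_{n+1}$. If $n+1$ is not regular, we obtain $\sigma$ by restriction from $\Gal(\Kab(\alpha_{n+1})/\Kab(\alpha_{n+2}))$, so that it has order $p$. In either case, $b=\xi^{-1}\sigma a\in O_{E_n}$ satisfies
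\begin{equation}\label{eq:fermat}
b^p=\zeta^{-1}(\zeta a_{n+1}-c)=a^p+\gamma^p.
\end{equation}

\textsc{Step 1}: $v(c)\ge1$. Suppose not. Then $t=v(\gamma)=\frac1p\big(v(c)+\frac1{p-1}\big)$ satisfies
\[
v(a)<\frac1{p(p-1)}\le t<\frac1{p-1}.
\]
Put $z=b-a-\gamma$. By \eqref{eq:fermat} we have $v(b^p-(a+\gamma)^p)\ge1+t$. So \eqref{eq:psi} gives $v(z)\ge(1+t)/p>t$. Hence $v(b-a)=t$ and $v(b)=v(a)$, and
\[
v(a^{p-1}-b^{p-1})=t+(p-2)v(a)<2.
\]
Differentiating \eqref{eq:fermat} and using $\dd b=\dd a+\dd z$ gives
\[
p(a^{p-1}-b^{p-1})\,\dd a=pb^{p-1}\,\dd z.
\]
The left-hand side is nonzero because $p^3\dd a\ne0$. Its valuation is therefore $1+t+(p-2)v(a)+\nu_n$. The Leibniz rule gives $v(\dd z)\ge v(z)-\varepsilon_n$. So the right-hand side has valuation at least $1+(p-1)v(a)+(1+t)/p-s$. It follows that
\[
2s\ge\nu_n+s\ge\frac{1+t}p-t=\frac{(p-1)(1-v(c))}{p^2}\ge\frac1{p^2[K:\QQ]}.
\]
This contradicts the choice of $s$.

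\textsc{Step 2}: $n+1$ is regular. Suppose not, so that $\sigma$ has order $p$. By Step 1, $v(\gamma^p)\ge p/(p-1)$. So \eqref{eq:fermat} and \eqref{eq:psi} give $v(b-a)\ge1/(p-1)$. We have $\sigma a-a=\xi(b-a)+(\xi-1)a$, and by \eqref{eq:unit} the second term has smaller valuation than the first. Hence
\[
(p-1)v(\sigma a-a)\le\frac1p+2s.
\]
Let $E'$ be the fixed field of $\sigma$ in $E_n$. The different of $E_n/E'$ divides $\prod_{0<j<p}(\sigma^ja-a)$. All these factors have the same valuation, because the $\sigma^j$ generate the same group. Computing the different of $E_n/E_{n+2}$ through $E'$ gives
\[
\Delta_n+\Delta_{n+1}\le\Big(\frac1p+2s\Big)+(1+s).
\]
This contradicts \eqref{eq:two}.
\end{proof}

\begin{prop}\label{prop:all}
Let $f$ be PCF, nonexceptional, and of Kummer type. If $n\ge n_0+\ell+2$ and $\varepsilon_n\le s$, then $\nu_n\ge(n-n_0-\ell-2)s$.
\end{prop}

\begin{proof}
If $\nu_{n_0+\ell+2}\le s$, then Lemma~\ref{lem:seed} applies in turn to $n_0,\dots,n_0+\ell-1$. It gives $v(c_i)\ge1$ for all $i$, contrary to Lemma~\ref{lem:small}. So $\nu_{n_0+\ell+2}>s$, and Lemma~\ref{lem:growth} applies.
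\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f$ is of Kummer type and that $K$ is as in Section~\ref{sub:growth}. Let $\alpha$ be a root of $A$, so that $A=B_0$. Let $k$ be the number of primes of $K$ above $p$, and put $M=2^k$. Choose positive integers $N$, $e_0$ and $W$, in this order, such that
\begin{gather*}
\psi^N\big(1/(C_0M)\big)\ge3,\qquad e_0\ge\max\{C_0^NM,1/s\},\\
W\ge\ell+2+N/s,\qquad\psi^W(1/e_0)\ge3.
\end{gather*}
They depend only on $K$ and $f$.

Call $\p\mid p$ \textit{deep at} $n$ if $e_\p(n)\ge e_0$, and \textit{shallow} otherwise. The set of deep primes decreases with $n$. Let $m_0=0$, and let $m_j$ be the least multiple of $\ell$ with $w(m_j)\ge w(m_{j-1})+W$. For some $1\le j\le k+1$, the same primes are deep at $m_{j-1}$ and at $m_j$. Put $n=m_j$. Then
\[
n\ge n_0+W,\qquad w(n)\le(k+1)(W+\ell).
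\]

Put $G=G_n=f^{r/\ell}$. If $\p$ is shallow, Proposition~\ref{prop:frob} with $m=m_{j-1}$ gives
\begin{equation}\label{eq:shallow}
v_\p(G_*B_n-\varphi_\p B_n)\ge3.
\end{equation}
If $\p$ is deep, Proposition~\ref{prop:all} gives $\nu_n\ge N$ for every embedding above $\p$. For $\iota$ above $\p$, each root of $\iota B_n$ is the image of $\alpha_n$ under such an embedding. So $P_\iota=\iota B_n$ in Proposition~\ref{prop:inertia}, and there are $M$ elements $\sigma\in\Gal(L_n/K)$ with
\begin{equation}\label{eq:deep}
v_\p(\sigma B_n-B_n)\ge3.
\end{equation}
We choose one of them, $\sigma_\p$, for each deep prime in turn, so that the product of the $\sigma_\p$ over any nonempty set of deep primes is nontrivial. This is possible because each choice excludes at most $2^{k-1}$ elements.

Let $\mathcal R$ be the group of quotients of monic polynomials in $O_{L_n}[T]$. The map $G_*$ and the elements of $\Gal(L_n/K)$ act on it as commuting endomorphisms. Let $\mathcal R_\p$ be the subgroup of quotients $P/Q$ with $v_\p(P-Q)\ge3$. By Gauss's lemma, this condition does not depend on the representation. The subgroup $\mathcal R_\p$ is stable under all these endomorphisms. Define
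\[
\theta_\p(R)=\begin{cases}\sigma_\p R/R&\text{if $\p$ is deep},\\ G_*R/\varphi_\p R&\text{if $\p$ is shallow}.\end{cases}
\]
By \eqref{eq:shallow} and \eqref{eq:deep}, we have $\theta_\p(B_n)\in\mathcal R_\p$.

Let $R$ be the image of $B_n$ under the composition of all the $\theta_\p$. Since they commute, $R$ lies in every $\mathcal R_\p$. Expanding gives $R=P/Q$, where each of $P$ and $Q$ is a product of $2^{k-1}$ polynomials $\sigma(G_*)^iB_n$, with $\sigma\in\Gal(L_n/K)$ and $0\le i\le k$. Thus $P$ and $Q$ have degree $2^{k-1}D_n$, and $P\equiv Q\bmod p^3O_{L_n}[T]$.

We check that $R$ is not a $p$th power. Let $\varphi$ be the product of the $\varphi_\p$ over the shallow primes. The factors with $i>0$ are coprime to $\varphi B_n$, because their roots have larger canonical height. The factors with $i=0$ are the polynomials $\varphi\big(\prod_{\p\in S}\sigma_\p\big)B_n$, one for each set $S$ of deep primes. By Lemma~\ref{lem:aux}.(i.) and the choice of the $\sigma_\p$, only $S=\varnothing$ gives $\varphi B_n$. So the irreducible polynomial $\varphi B_n$ occurs in $R$ with exponent $\pm1$.

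Proposition~\ref{prop:criterion} and \eqref{eq:house} now give
\[
2^kp^{rk}\Lambda_f(B_n)\ge\Lambda_f(PQ)\ge\frac{\log p}{2^{k-1}D_n}.
\]
By Lemma~\ref{lem:aux}.(iii.), we conclude that
\[
\deg A\cdot\Lambda_f(A)\ge4^{-k}p^{-rk-(k+1)(W+\ell)}\log p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $A$ be the minimal polynomial over $\QQab$ of a wandering algebraic integer $\alpha$. Let $K$ be a number field containing the coefficients of $f$. The minimal polynomial of $\alpha$ over $\Kab$ divides $A$. So Theorem~\ref{thm:main} and \eqref{eq:house} settle the nonexceptional case.

Let $f$ be exceptional. By the argument following Lemma~\ref{lem:baker}, we may assume that its leading coefficient is a unit. Let $\phi$ be an affine map with $\phi\circ f\circ\phi^{-1}\in\{T^d,\pm C_d\}$, and enlarge $K$ so that $\phi\in K[T]$. The slope of $\phi$ is a unit, and $\phi^{-1}(0)$ is preperiodic, hence integral. So $\phi(\alpha)$ equals $z$ or $z+z^{-1}$ respectively, where $z$ is a nonzero algebraic integer that is not a root of unity.

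Let $Z$ be the minimal polynomial of $z$ over $\QQab$. Then $\deg Z\le2[K:\QQ]\deg A$. Since $\hat\lambda_{\tau f}(\tau\alpha)\ge\log^+|\tau z|$ for all $\tau\colon\Qbar\to\CC$, we have $\Lambda_f(A)\ge\Lambda_{T^2}(Z)$. Finally, $\Lambda_{T^2}(Z)\ge C/\deg Z$ with an absolute constant $C>0$. This follows from \cite[Theorem 2]{Dim}, together with \cite{ADZ} for the case of degree one that is excluded there.
\end{proof}

\section{Proof of Theorem~\ref{thm:height}}\label{sec:height}

Let $f$ be nonexceptional and of Kummer type. Lemma~\ref{lem:small} can now fail, as $T^2+2$ shows. For a bound on the height, it is enough that $\nu_n$ grows at a positive proportion of the $p$-adic embeddings. We obtain this from the product formula. The argument resembles the use of Loxton's theorem by Dvornicich and Zannier \cite{DZ}.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:torus}
Let $g\in\CC[T]$ be nonexceptional of degree $d$, and let $R\ge1$ be an integer. For all large $k$, there is no factorization
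\[
g^k(T)-z=\prod_{\sigma\in H}\Big(T-\sum_{j=1}^Rx_j\chi_j(\sigma)\Big)
\]
in which $\hat\lambda_g(z)\le1$, $|x_j|\le R$, and the $\chi_j$ are characters of a finite abelian group $H$.
\end{lemma}

\begin{proof}
Suppose that such factorizations exist for infinitely many $k$. Along a subsequence the $x_j$ converge, and so do the Haar measures of the images of $H$ in the torus $(S^1)^R$. The Fourier transforms of these measures are indicator functions of subgroups of $\ZZ^R$. So the limit is the Haar measure of a closed subgroup $\Gamma$.

On the other hand, the uniform measures on the roots of $g^k(T)-z$ converge to the equilibrium measure of $g$. The convergence is uniform for $\hat\lambda_g(z)\le1$, because no point of $\CC$ has finite backward orbit \cite{Lyu}. Comparing supports, we see that the Julia set $J$ is the image of $\Gamma$ under a linear form. Hence $J$ is semialgebraic.

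A Julia set with finitely many components is connected. As $J$ is also infinite and nowhere dense, it has a relatively open subset that is an analytic arc. By \cite{EvS}, this forces $J$ to lie in a circle of the Riemann sphere. So $J$ is a circle or an arc. In the first case $g$ is conjugate to a polynomial Blaschke product, hence to $T^d$. In the second case it is conjugate to $\pm C_d$, as at the end of the proof of Lemma~\ref{lem:tree}. This is a contradiction.
\end{proof}

Choose $C_2\ge1$ such that $|z|\le C_2\exp\hat\lambda_{\tau f}(z)$ for all $z\in\CC$ and all $\tau$. Put $R=\lceil9p^4C_2^2\rceil$. Fix $k$ such that Lemma~\ref{lem:torus} applies to every $\tau f$, and put $m=(k+1)\ell$. These choices depend only on $f$. We adjoin the $d^k$th roots of unity to $K$ and then adopt the notation of Section~\ref{sub:growth}.

\begin{lemma}\label{lem:many}
Suppose that $p^{n_0+m}\hat h_f(\alpha)\le1$, and that $e_\p(n_0+m+2)\ge1/s$ for all $\p\mid p$. Then $\nu_{n_0+m+2}>s$ for a proportion at least $1/m$ of the embeddings $K(\alpha)\to\Qbar_p$.
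\end{lemma}

\begin{proof}
Suppose not, and call an embedding \textit{bad} if $\nu_{n_0+m+2}\le s$. Bad embeddings exist. By Lemma~\ref{lem:seed}, all indices $n_0\le i<n_0+m$ are regular, and $[E_i:E_{i+1}]=p$ for these indices at every bad embedding.

Let $n$ be the least multiple of $\ell$ with $n\ge n_0$. Put $n'=n+k\ell$ and $\beta=\alpha_n$. Then $K_n/K_{n'}$ is abelian of degree $d^k$; call its Galois group $H$. The numbers $\sigma\beta$, for $\sigma\in H$, are the roots of $f^k(T)-\alpha_{n'}$. For each character $\chi$ of $H$, put
\[
\beta_\chi=d^{-k}\sum_{\sigma\in H}\chi(\sigma)^{-1}\sigma\beta,\qquad\text{so that}\qquad\sigma\beta=\sum_\chi\chi(\sigma)\beta_\chi.
\]

Suppose that $\beta_\chi\ne0$. Then $\Tr_{K_n/K_{n'}}(\beta/\beta_\chi)=d^k$. At a bad embedding, Lemma~\ref{lem:growth} gives $v(\df_{E_n/E_{n'}})\ge k\ell-s$. Moreover, $v(\Tr x)\ge v(x)+v(\df_{E_n/E_{n'}})-\varepsilon_{n'}$ for all $x\in E_n$. Hence $v(\iota\beta_\chi)\ge-2s$. At the other embeddings we have $v(\iota\beta_\chi)\ge-k\ell$.

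So the average of $v(\iota\beta_\chi)$ is at least $-2$. As $\beta_\chi$ is integral away from $p$, the average of $\log|\tau\beta_\chi|$ over the complex embeddings is at least $-2\log p$.

Parseval's identity gives
\[
\sum_\chi|\tau\beta_\chi|^2=d^{-k}\sum_{\sigma\in H}|\tau\sigma\beta|^2\le C_2^2\exp\big(2\hat\lambda_{\tau f}(\tau\beta)\big).
\]
Let $R'$ be the number of nonzero $\beta_\chi$. Apply the inequality of arithmetic and geometric means, take logarithms, and average over $\tau$. This gives
\[
-4\log p\le\log(C_2^2/R')+2\hat h_f(\beta).
\]
Since $\hat h_f(\beta)\le1$, we get $R'\le R$.

Finally, $\hat h_f(\alpha_{n'})\le1$, so some $\tau$ satisfies $\hat\lambda_{\tau f}(\tau\alpha_{n'})\le1$. For this $\tau$, all $|\tau\beta_\chi|$ are at most $3C_2\le R$. This contradicts Lemma~\ref{lem:torus}.
\end{proof}

\subsection{Conclusion of the proof}

We compare two estimates for a discriminant, in the manner of Dobrowolski \cite{Dob}. Cases 2 and 3 below are relative versions of arguments of Mello \cite{Mel}.

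\begin{proof}[Proof of Theorem~\ref{thm:height}]
Implied constants depend only on $K$ and $f$. Put $X=\log\max\{D,D^*\}$, where $D^*$ is a large constant, and let $M=\lceil X^2\rceil$.

We shall find a multiple $n$ of $\ell$ with $w(n)\ll\sqrt X\log X$ and $\hat h_f(\alpha_n)\ge1/(MD_n)$. By Lemma~\ref{lem:aux}.(iii.), this proves the theorem. By Lemma~\ref{lem:baker}, the bound on $\hat h_f(\alpha_n)$ holds as soon as there is a monic separable $P\in\Zbar[T]$ such that
\begin{itemize}
\item[(a)] $2\le\deg P\le MD_n$, and $\hat h_f\le\hat h_f(\alpha_n)$ on the roots of $P$;
\item[(b)] the average of $v(\iota\disc P)$ over all $\iota$ is at least $(4C_1+4)X\deg P$.
\end{itemize}
Here we use that $\log\deg P\le2X$.

Put $N=\lceil\log_p(C_0M)\rceil$ and $e_0=C_0^NM$. Then $1/s\le e_0\le X^{O(1)}$. Let $n_1$ be the least multiple of $\ell$ with $w(n_1)\ge m+2+N/s$.

\textsc{Case 1}: $e_\p(n_1)\ge e_0$ for all $\p\mid p$. Take $n=n_1$; we may assume that $\hat h_f(\alpha_n)\le1$. By Lemmas~\ref{lem:many} and~\ref{lem:growth}, there is a prime $\p$ such that a proportion $\gg1$ of all embeddings lie above $\p$ and satisfy $\nu_n\ge N$.

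Let $\Sigma$ be as in Proposition~\ref{prop:inertia}, and put $P=\prod_{\sigma\in\Sigma}\sigma B_n$. This polynomial is separable by Lemma~\ref{lem:aux}.(i.). For $\iota$ above $\p$, the factors $\sigma P_\iota$ of $\iota P$ are congruent modulo $p$. Their pairwise resultants therefore have valuation at least $\deg P_\iota$, and
\[
v(\iota\disc P)\ge M(M-1)\deg P_\iota.
\]
The average in (b) is thus $\gg M\deg P$, which suffices.

In the remaining cases, fix $\p$ with $e_\p(n_1)<e_0$. Let $n_2$ be the least multiple of $\ell$ with $p^{w(n_2)-w(n_1)}\ge e_0M$. Then $w(n_2)\ll\log X$. Put $D_\infty=\min_iD_i$.

\textsc{Case 2}: $D_{n_2}\ge MD_\infty$. Take $n=n_2$ and $P=B_n$. Fix $\iota$ above $\p$, and consider a residue class that contains $\mu\ge1$ roots of $\iota B_{n_1}$. Each $g_i$ is injective on residue classes, so Lemma~\ref{lem:aux}.(ii.) gives $\mu\ge D_{n_1}/D_\infty$.

Each of these $\mu$ roots has degree at most $\mu$ over $\iota(L_{n_1})F^{\mathrm{nr}}$. Its difference from the Teichm\"uller representative of the class therefore has valuation at least $1/(\mu e_0)$. Their images form $\mu'=\mu D_n/D_{n_1}\ge M$ roots of $\iota B_n$. By \eqref{eq:psi}, the differences of these images have valuation at least
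\[
\min\left\{1,\frac{p^{n-n_1}}{\mu e_0}\right\}=\min\left\{1,\frac{p^{w(n)-w(n_1)}}{\mu'e_0}\right\}\ge\frac M{\mu'}.
\]
Hence $v(\iota\disc P)\ge\frac12M\deg P$ for every $\iota$ above $\p$, and (b) holds.

\textsc{Case 3}: $D_{n_2}<MD_\infty$. Then only $O(\log X)$ indices $i\ge n_2$ are not regular. Put $y=\lceil C_3\sqrt X\rceil$, where $C_3$ is a large constant. There is a multiple $n_3$ of $\ell$ with $n_2+y\le n_3\le n_2+O(y\log X)$ such that all indices in $[n_3-y,n_3+yr)$ are regular. Take
\[
n=n_3+yr,\qquad P=\prod_{0\le j<y}\varphi_\p^{-j}B_{n_3+jr}.
\]
The $y$ factors have degree $D_n$. They are distinct because their roots have distinct heights. By Proposition~\ref{prop:frob}, they are congruent modulo $p^y$ at every $\iota$ above $\p$. At these embeddings
\[
v(\iota\disc P)\ge y(y-1)\cdot yD_n=y(y-1)\deg P.
\]
So (b) holds if $C_3$ is large enough.
\end{proof}

\section{Final remarks}

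Our congruences also improve the numerical constant for $T^2-1$. Take $K=\QQ$, $p=2$ and $r=2$, and suppose that $2$ is unramified in $L_0$. If $w(n)=2$, then Proposition~\ref{prop:frob} gives $(f^2)_*B_n\equiv\varphi_2B_n\bmod8$. Proposition~\ref{prop:criterion} yields $5\Lambda_f(B_n)\ge(\log2)/D_n$, and hence
\[
\Lambda_f(A)\ge\frac{\log2}{20\deg A}.
\]
Let $C'=\frac16\log(2^{1/5}(\sqrt5-1))$, as in \cite{Can}. Since $(\log2)/20>C'/2$, the constant $C'/10$ in \cite[Proposition 5.14.(i.)]{Can} can be replaced by $C'/2$. This removes the factor $5$ from \cite[Proposition 5.15]{Can}. Every other case of the proof there already gives at least $C'/8$. So \cite[Theorem 1.1]{Can} holds with $48$ in place of $240$.

Conjecture~\ref{conj} remains open in general. If the degree is not a prime power, no iterate of a monic $f$ reduces to a Frobenius map, and we have no substitute for Proposition~\ref{prop:frob}. If the Julia set is disconnected, the $p$th root in Proposition~\ref{prop:criterion} need not be single-valued. This is why we do not reach the sharp bound for polynomials such as $T^2+1$.

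\end{document}
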